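# Characterizing algebraic ∞-stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hollander characterized algebraic stacks as the quotients of groupoid objects whose domain map is a cover. Pridham and Nuiten extended this to $n$-stacks for finite $n$. We remove the bound on $n$. On every subcanonical site, the algebraic ∞-stacks are exactly the realizations of Kan semi-simplicial objects. For the flat topology on affine schemes, and for smooth manifolds, they form the localization of the category of internal ∞-groupoids. This last statement fails on a site satisfying both of Hollander's hypotheses.

## 1. Introduction

### Previous results

Hollander [H] considers a subcanonical site with finite limits and makes two hypotheses: being a cover is local on the target, and morphisms satisfy descent. She proves that a stack of groupoids has a representable diagonal and an atlas if and only if it is equivalent to a groupoid object whose domain map is a cover. Her main example is the flat topology on affine schemes, treated also by Pribble and by Naumann [Na]. She proposes to call an ∞-stack algebraic if it is presented by a simplicial object whose face maps are covers.

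The strongest extensions I know are the following.

* Pridham [P, Theorems 4.7 and 4.15] treats the $n$-geometric stacks of Simpson and Toën–Vezzosi [S, TV], for finite $n$. He proves that they are presented by internal Kan simplicial objects, and recovers their ∞-category from these presentations. His construction takes $2^n-1$ steps.
* Nuiten [Nu] proves a corresponding localization theorem that covers (derived) Lie $n$-groupoids, for finite $n$.
* For $n=\infty$, Rogers–Zhu [RZ] and Zeng [Z] construct homotopy theories of Lie ∞-groupoids. Zeng [Z, §1.2], working with derived manifolds, records the essential image and the localization in the unbounded case as a remaining problem.
* Laurent-Gengoux and Louis [LL] integrate singular foliations to Kan objects in manifolds, but their degeneracies do not satisfy all the simplicial identities. They note that the known set-theoretic constructions of degeneracies need not be smooth.

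### New results

Precise definitions are in §2 and §3. *Charts* are the model objects, such as affine schemes, manifolds, or coproducts of representables on an arbitrary site. *Covers* of stacks are defined by the usual recursion on atlases, except that the recursion need not terminate. A stack is *algebraic* if it has a cover by a chart, called an *atlas*. A semi-simplicial chart is *Kan* if its horn maps are covers. An *∞-groupoid* is a Kan simplicial chart.

**Theorem A.** In any geometry (§2), and so on any subcanonical site, a stack is algebraic if and only if it is the realization of a Kan semi-simplicial chart $X$. Any atlas can serve as $X_0$.

No locality, descent or truncation hypothesis is needed. The main result adds degeneracies and morphisms. Let $\mathrm{Gpd}_\infty$ be the ordinary category of ∞-groupoids, and let $\mathsf W$ be the class of maps whose realization is an equivalence.

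**Theorem B.** Take as charts either

1. affine schemes, with faithfully flat covers (more generally, the charts of any geometry with property (T) of §5); or
2. finite-dimensional smooth manifolds, with surjective submersions.

Then realization induces an equivalence of ∞-categories
$$\mathrm{Gpd}_\infty[\mathsf W^{-1}]\ \simeq\ \{\text{algebraic stacks}\}.$$
In case 2, any atlas can serve as the manifold of objects.

**Theorem C.** There is a small subcanonical site with finite limits that satisfies both of Hollander's hypotheses and has the following property. Some Kan semi-simplicial object of the site has a realization that is not the realization of any simplicial object of the site.

So Theorem B does not follow from Hollander's hypotheses, and "semi-simplicial" cannot be replaced by "simplicial" in Theorem A. As an application of case 2, Corollary 6.5 replaces the objects of [LL] by genuine Lie ∞-groupoids.

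I do not settle Theorem B for the smooth or fppf topology on schemes, where I prove only Theorem A. Derived geometry is not treated.

## 2. Covers and algebraic stacks

Fix a small subcanonical site. A *stack* is a hypercomplete sheaf of spaces, that is, an object of the ∞-topos $\mathcal E$ presented by the local model structure on simplicial presheaves. Limits and colimits are taken in $\mathcal E$. "Epi" means effective epimorphism. Large classes are handled in a larger universe.

A **geometry** consists of a class of sheaves of sets, the *charts*, and a class of epis between charts, the *basic covers*. Both classes are closed under isomorphism, representables are charts, and isomorphisms of charts are basic. We require:

* **(G1)** If $U\to T$ is basic and $S\to T$ is a map of charts, there is a basic $S'\to S$ such that $U\times_TS'\to S'$ is basic.
* **(G2)** If $Z\to T$ is an epi from a stack to a chart, some basic $T'\to T$ lifts to $Z$.

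Let $P$ be the class of finite composites of basic covers.

**Examples.**

* *Any subcanonical pretopology.* Charts are coproducts of representables. Basic covers are coproducts of the maps $\coprod U_i\to T$ given by covering families. Axiom (G1) holds because a map to a coproduct locally factors through one summand.
* *A pretopology whose covers are single maps.* Here one may take the representables and the given covers.
* *The flat geometry.* Charts are affine schemes over a fixed ring, with the fpqc topology. Basic covers are faithfully flat maps. Coordinate rings have cardinality at most a fixed infinite cardinal. The smooth, étale and fppf geometries are similar.
* *Manifolds.* Charts are Hausdorff paracompact smooth manifolds of constant finite dimension, with the open cover topology. Basic covers are surjective submersions. The number of components is at most a fixed infinite cardinal.

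For a class $Q$ of maps of stacks, let $\Phi Q$ be the class of maps $X\to Y$ with the following property:

> For every chart $T$ and every map $T\to Y$, there are a chart $U$ and a map $U\to X\times_YT$ in $Q$ whose composite to $T$ lies in $P$.

Every map in $\Phi Q$ is an epi, and $\Phi$ is monotone.

**Definition 2.1.** The class $\mathrm{Cov}$ of **covers** is the union of all classes $Q$ with $Q\subseteq\Phi Q$. It is the greatest fixed point of $\Phi$. An **atlas** is a cover whose source is a chart. A stack is **algebraic** if it has an atlas.

An atlas in Hollander's sense lies in $\Phi(\text{equivalences})$. An atlas of an $n$-geometric stack lies in $\Phi^m(\text{equivalences})$ for some $m$. So all these stacks are algebraic.

Call a class *admissible* if it contains $P$ and the equivalences and is closed under composition and base change. Write $\langle G\rangle$ for the smallest admissible class containing $G$.

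**Lemma 2.2.** Let $Q$ be admissible.

(a) $\Phi Q$ is admissible.

(b) If the base change of $f$ along an epi lies in $\Phi Q$, then $f\in\Phi Q$.

(c) If $g\in Q$ and $fg\in\Phi Q$, then $f\in\Phi Q$.

*Proof.* (a) Clearly $\Phi Q$ contains the equivalences and is closed under base change. It contains the basic covers: in the notation of (G1), use the map $U\times_TS'\to U\times_TS$.

For composition it suffices to consider maps $X\to Y\to T$ in $\Phi Q$ with $T$ a chart. Choose $V\to Y$ in $Q$ with $V\to T$ in $P$. Then choose $U\to X\times_YV$ in $Q$ with $U\to V$ in $P$. Now $U\to X$ lies in $Q$ and $U\to T$ lies in $P$.

(b) Let $f:X\to Y$, let $Y'\to Y$ be the epi, and let $T\to Y$ be given. By (G2), some basic $T'\to T$ lifts to $Y'$. Choose $U\to X\times_YT'$ in $Q$ with $U\to T'$ in $P$, and compose it with $X\times_YT'\to X\times_YT$.

(c) Compose the map supplied for $fg$ with the base change of $g$. ∎

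Part (a) gives a principle of coinduction:
$$\text{if } G\subseteq\Phi\langle G\rangle,\ \text{ then }\ \langle G\rangle\subseteq \mathrm{Cov}. \tag{1}$$
Taking $G=\mathrm{Cov}$ shows that $\mathrm{Cov}$ is admissible. Hence (b) and (c) hold with $Q=\Phi Q=\mathrm{Cov}$. It also follows that the source of a cover is algebraic if and only if its target is.

**Remark 2.3 (the diagonal).** Suppose charts are closed under pullbacks. If $\mathcal M$ is algebraic and $S,T$ are charts over $\mathcal M$, then $S\times_{\mathcal M}T$ is algebraic. Indeed, take an atlas $U\to\mathcal M$, a basic $S'\to S$ lifting to $U$, and an atlas $V\to U\times_{\mathcal M}T$. Then $S'\times_UV$ is an atlas of $S\times_{\mathcal M}T$. So no separate condition on the diagonal is needed.

**Remark 2.4 (covers between charts).** In the flat geometry and for manifolds, every cover $V\to T$ between charts is basic. Choose an epi $U\to V$ with $U\to T$ basic, and a basic $V'\to V$ lifting to $U$. Then $V'$ is a retract over $T$ of $U\times_VV'$. So $V'\to T$ is flat, respectively submersive, and hence so is the surjection $V\to T$.

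## 3. Proof of Theorem A

For a semi-simplicial stack $X$ and a finite semi-simplicial set $K$, let $X(K)$ be the limit of $X$ over the simplices of $K$. The *horn maps* are $X_n\to X(\Lambda^n_k)$, for $n\ge1$ and $0\le k\le n$. Write $|X|$ for the colimit of $X$. We use the same notation for simplicial stacks. Forgetting degeneracies does not change the colimit [L, 6.5.3.7].

A horn $\Lambda^n_k$ is built from a vertex by filling horns of dimension less than $n$. So, by Remark 2.4 and induction, our Kan condition is the usual one for affine schemes and for manifolds: the horn spaces are charts and the horn maps are basic covers. In particular, ∞-groupoids in manifolds are the usual Lie ∞-groupoids.

A map $X\to Z$ of (semi-)simplicial stacks has matching maps
$$m_n:X_n\to M_n(X/Z):=X(\partial\Delta^n)\times_{Z(\partial\Delta^n)}Z_n\qquad(n\ge0).$$
Call it a *hypercover* if all $m_n$ are epis, and a **resolution** if all $m_n$ are covers. Attaching simplices one at a time shows:

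> (∗) For $K\subseteq L$, the map $X(L)\to X(K)\times_{Z(K)}Z(L)$ is a finite composite of base changes of maps $m_n$ with $n\le\dim L$.

Resolutions are therefore levelwise covers, and they are closed under composition and base change. Also, $M_n(X/Z)\to Z_n$ is a cover as soon as $m_0,\dots,m_{n-1}$ are covers.

We regard a stack $\mathcal M$ as a constant diagram. Then $\mathcal M(K)$ is the cotensor $\mathcal M^{K}$, which is $\mathcal M$ when $K$ is contractible.

**Proposition 3.1.** Let $X$ be a semi-simplicial chart. An augmentation $X\to\mathcal M$ is a resolution if and only if $X$ is Kan and $|X|\to\mathcal M$ is an equivalence.

*Proof.* **Step 1: if $X$ is Kan, then $X\to|X|$ is a hypercover.** This is well known for simplicial objects. We use the theorem of Rourke and Sanderson that every Kan semi-simplicial set underlies a simplicial set [RS, Theorem 5.7].

Let $F$ be the presheaf $T\mapsto|X(T)|$. Sheafification is left exact and takes $F$ to $|X|$. So it suffices to lift points of $M_n(X/F)$ locally to $X_n$. A point over $T$ consists of a map $a:\partial\Delta^n\to K:=X(T)$ and an extension of $|a|$ to $|\Delta^n|\to|K|$.

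Enlarge $K$ to a Kan semi-simplicial set $K'$ by repeatedly filling horns. Since $K'$ underlies a Kan complex, the extension is homotopic in $|K'|$, relative to the boundary, to an $n$-simplex with boundary $a$. By compactness, the simplex and the homotopy lie in some $K''$ obtained from $K$ by finitely many horn fillings. The horn maps of $X$ are epis, so there is a covering family $\{T_i\to T\}$ such that each $K\to X(T_i)$ extends to $K''$. This gives the local lifts.

**Step 2: this hypercover is a resolution.** Put $M_n=M_n(X/|X|)$ and $H=X(\Lambda^{n+1}_0)$. The decomposition $\partial\Delta^{n+1}=\Lambda^{n+1}_0\cup_{\partial\Delta^n}\Delta^n$, used similarly in [RZ, Z], gives
$$M_{n+1}\simeq H\times_{M_n}X_n .$$
The map $H\to M_n$ is an epi, by Step 1 and (∗).

Let $Q=\langle\mathrm{Cov}\cup\{m_0,m_1,\dots\}\rangle$. The composite $X_{n+1}\to M_{n+1}\to H$ is a horn map, so it lies in $\mathrm{Cov}\subseteq\Phi Q$. By Lemma 2.2(c), $M_{n+1}\to H$ lies in $\Phi Q$. By Lemma 2.2(b), so does $m_n$. Now (1) shows that every $m_n$ is a cover.

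**Step 3: the converse.** Let $X\to\mathcal M$ be a resolution. Applying (∗) to $\Lambda^n_k\subset\Delta^n$ shows that $X$ is Kan. Put $\mathcal N=|X|$. The map $\mathcal N\to\mathcal M$ and its iterated diagonals are the maps
$$\delta_n:\mathcal N\to\mathcal N^{\partial\Delta^n}\times_{\mathcal M^{\partial\Delta^n}}\mathcal M\qquad(n\ge0).$$
By Step 1 and (∗), $X(\partial\Delta^n)\to\mathcal N^{\partial\Delta^n}$ is an epi. The base change of $\delta_n$ along it is $M_n(X/\mathcal N)\to M_n(X/\mathcal M)$. This is an epi, because the epi $X_n\to M_n(X/\mathcal M)$ factors through it. So every $\delta_n$ is an epi. Thus $\mathcal N\to\mathcal M$ is ∞-connective, and it is an equivalence by hypercompleteness. ∎

*Proof of Theorem A.* If $X$ is Kan, then $m_0:X_0\to|X|$ is an atlas by Proposition 3.1.

Conversely, let $X_0\to\mathcal M$ be an atlas. Suppose $X\to\mathcal M$ has been constructed in degrees below $n$, with covers as matching maps. Then $M_n(X/\mathcal M)$ covers $\mathcal M$, so it is algebraic. Let $X_n$ be an atlas of it. This defines a resolution, and Proposition 3.1 applies. ∎

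For example, the nerve of any groupoid in charts with basic domain map has an algebraic realization, provided its levels are charts. The simplicial vector space associated with the complex $\cdots\xrightarrow{0}\mathbb G_a\xrightarrow{0}\mathbb G_a$ also has an algebraic realization. It has nonzero homotopy sheaves in all degrees, so it is not $n$-geometric for any $n$.

## 4. Reduction of Theorem B

Consider the following property of a geometry.

> **(R)** For every simplicial stack $Z$ with all $Z_n$ algebraic, there are a simplicial chart $R$ and a simplicial map $R\to Z$ that is a resolution.

**Proposition 4.1.** Property (R) implies the equivalence in Theorem B.

*Proof.* We first extend (R) to diagrams. Let $J$ be a finite poset and $E$ a $J$-diagram of levelwise algebraic simplicial stacks. We claim that there is a $J$-diagram $R$ of simplicial charts with an objectwise resolution $R\to E$.

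Construct $R$ by descending induction on $J$, so that each map
$$R_j\to E_j\times_{\lim_{k>j}E_k}\lim_{k>j}R_k \tag{2}$$
is a resolution. If $S$ is an upward closed subset already treated, then $\lim_SR\to\lim_SE$ is a finite composite of base changes of maps (2), as one sees by removing minimal elements. So it is a resolution. At the next index $j$, the target of (2) therefore resolves $E_j$ and is levelwise algebraic. Property (R) supplies $R_j$. This proves the claim.

Write $\mathrm{Alg}$ for the ∞-category of algebraic stacks. By [MG, Theorem 3.8], the localization of a relative ∞-category $(G,\mathsf W)$ is naturally the ∞-category presented by the simplicial space $[n]\mapsto|\mathrm{Fun}([n],G)^{\mathsf W}|$. Here the superscript restricts to the objectwise weak equivalences. So it suffices to show that
$$\mathrm{Fun}([n],\mathrm{Gpd}_\infty)^{\mathsf W}\to\mathrm{Fun}([n],\mathrm{Alg})^{\simeq}$$
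is a weak homotopy equivalence. The target is an ∞-groupoid in the homotopical sense, so it suffices to show that the fibre $D$ over each $\sigma:[n]\to\mathrm{Alg}$ is weakly contractible.

By Proposition 3.1, $D$ is the ∞-category of $[n]$-diagrams of simplicial charts over $\sigma$ that resolve $\sigma$ objectwise. It is nonempty by the claim. Fix $R\in D$, and let $p:I\to D$ be a functor from a finite poset.

The $I\times[n]$-diagram $E=p\times_\sigma R$ resolves both $p$ and $R$ objectwise. Applying the claim to $E$ gives a functor $p':I\to D$ with natural transformations to $p$ and to the constant functor $R$. So $p$ is null-homotopic. After subdivision, every map from a sphere to $|D|$ is represented by such a $p$. Hence $D$ is weakly contractible. ∎

## 5. The flat case

Consider the following property.

> **(T)** The limit of any tower $T_0\leftarrow T_1\leftarrow\cdots$ of maps in $P$ is a chart, and its projection to $T_0$ lies in $P$.

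It holds in the flat geometry, since a sequential colimit of faithfully flat ring maps is faithfully flat.

**Lemma 5.1.** Assume (T). If $Z_0\leftarrow Z_1\leftarrow\cdots$ is a tower of covers with limit $Z_\infty$, then $Z_\infty\to Z_0$ is a cover.

*Proof.* Let $Q$ be the class of all such projections. We show $Q\subseteq\Phi Q$. After base change, we may assume that $Z_0=T_0$ is a chart.

Inductively choose covers $T_{j+1}\to Z_{j+1}\times_{Z_j}T_j$ with $T_{j+1}\to T_j$ in $P$. By (T), $T_\infty=\lim T_j$ is a chart and $T_\infty\to T_0$ lies in $P$.

The tower $T_j\times_{Z_j}Z_\infty$ starts at $Z_\infty$ and has limit $T_\infty$. Its transition maps are base changes of the chosen covers. So $T_\infty\to Z_\infty$ lies in $Q$. ∎

**Proposition 5.2.** Property (T) implies (R).

*Proof.* We iterate infinitely often a modification of the kind used by Pridham [P, §4].

Evaluation in degree $n$ has a right adjoint $G$, given by $(GU)_m=\prod_{[n]\to[m]}U$. The $m$-th matching object of $GU$ is the product over the non-surjective maps $[n]\to[m]$.

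Let $U\to Z_n$ be an atlas. Each matching map of $GU\to GZ_n$ is a base change of a finite power of this atlas. Hence
$$Z':=Z\times_{GZ_n}GU\to Z$$
is a resolution. Projection to the factor indexed by $\mathrm{id}_{[n]}$ gives a factorization $Z'_n\to U\to Z_n$. The first map is again a base change of a finite power of the atlas, so it is a cover.

Choose a sequence $n_0,n_1,\dots$ taking each value in $\mathbb N$ infinitely often. Put $Z^0=Z$, and obtain $Z^{j+1}$ from $Z^j$ by this construction, using an atlas $U_j\to Z^j_{n_j}$. We impose one condition. Suppose $n=n_j$ occurred earlier, most recently at stage $i$. Then $Z^j_n\to Z^{i+1}_n\to U_i$ is a cover, so we can and do choose $U_j$ with $U_j\to U_i$ in $P$.

Let $R=\lim_jZ^j$. The tower $(Z^j_n)_j$ is interleaved with the tower of those $U_j$ with $n_j=n$. So $R_n$ is a chart by (T).

Finally, the tower $M_m(R/Z^j)$ starts at $M_m(R/Z)$ and has limit $R_m$. Its transition maps are base changes of the $m$-th matching maps of $Z^{j+1}\to Z^j$. By Lemma 5.1, $R\to Z$ is a resolution. ∎

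This proves case 1 of Theorem B.

## 6. Manifolds

Infinite towers are not available for manifolds. We instead construct each degree without changing the earlier ones. For this we must lift the union of the degenerate simplices to an atlas.

We use two facts of dimension theory [E], valid for every manifold $B$.

* **(D1)** Every open cover of $B$ has a refinement consisting of finitely many families of pairwise disjoint open sets.
* **(D2)** Closed subsets $F\subseteq B$ have finite large inductive dimension $\operatorname{Ind}F$, which is monotone in $F$ and equals $-1$ only for $F=\emptyset$. If $\operatorname{Ind}F\le d$ with $d\geq0$, every closed subset of $F$ has arbitrarily small open neighbourhoods in $F$ whose boundary in $F$ has $\operatorname{Ind}\le d-1$.

### 6.1 Extending sections

Let $A_1,\dots,A_r$ be closed submanifolds of $B$. Write $A$ for their union as a set and $\mathcal A\subseteq B$ for their union as a sheaf. A map from $\mathcal A$ to a manifold is a map on $A$ that is smooth on each $A_i$.

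Define **tame** configurations recursively. The configuration is tame if $r=0$, or if the following hold:

1. Every map $\mathcal A\to\mathbb R$ extends smoothly to $B$.
2. $(B;A_1,\dots,A_{r-1})$ is tame.
3. The $A_i\cap A_r$ are submanifolds, and $(A_r;A_1\cap A_r,\dots,A_{r-1}\cap A_r)$ is tame.

A single closed submanifold is tame. By a partition of unity, tameness passes to open subsets of $B$.

**Lemma 6.1.** Let $p:W\to B$ be a submersion of manifolds, and let $a$ be a section over a tame $\mathcal A$. Then $a$ extends to a section on a neighbourhood of $A$. If an extension $b$ is already given near a closed set $F\subseteq A$, the new extension can be chosen to agree with $b$ near $F$.

*Proof.* Work over one component of $B$ at a time, and discard the components of $W$ not met by $a$ or $b$. Then $W$ is second countable, so there is an embedding $\iota:W\to\mathbb R^N$. A fibrewise tubular neighbourhood of $(p,\iota)(W)\subseteq B\times\mathbb R^N$ gives a retraction $\rho$ onto $W$ over $B$.

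Extend $\iota a$ to a smooth map $c:B\to\mathbb R^N$. If $b$ is given, replace $c$ by $\chi\,\iota b+(1-\chi)c$, where $\chi$ is supported in the domain of $b$ and equals $1$ near $F$. Then $x\mapsto\rho(x,c(x))$ is defined near $A$ and has the required properties. ∎

The key step extends this to stacks. There is no geometric level to induct on, so we induct on the dimension of closed subsets of the base.

**Proposition 6.2.** Let $\mathcal W\to B$ be a cover of a manifold by a stack, and let $\sigma$ be a section over a tame $\mathcal A$. Then $\sigma$ extends, up to homotopy, to a section on a neighbourhood of $A$.

*Proof.* Choose an atlas $w:W\to\mathcal W$ such that $W\to B$ is a surjective submersion.

**Local step.** We show that near each $x\in B$, the section $\sigma$ lifts to $W$ and extends to a neighbourhood of $x$. The extension follows from the lift by Lemma 6.1 if $x\in A$, and from the existence of local sections of $W\to B$ otherwise.

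We construct the lift by induction on $r$, for all data at once. The case $r=0$ is trivial. Let $\mathcal A'$ be the union of $A_1,\dots,A_{r-1}$. By induction, $\sigma|_{\mathcal A'}$ lifts near $x$. If $x\notin A_r$, we are done.

Otherwise, this lift restricts to a section of the cover $W\times_{\mathcal W}A_r\to A_r$ over $\mathcal A'\cap A_r$, near $x$. By condition 3 and induction, it extends to a neighbourhood of $x$ in $A_r$. In an ∞-topos, the union of two subobjects is their pushout over the intersection. So the two lifts glue.

By (D1), we can now write $B=O_1\cup\dots\cup O_s$ with $O_k$ open, and choose lifts $a_k:\mathcal A\cap O_k\to W$ of $\sigma$.

**Global step.** For $O\subseteq B$ open, let $E(O)$ be the space of sections of $\mathcal W$ over $O$ equipped with a homotopy to $\sigma$ on $\mathcal A\cap O$. This is a sheaf of spaces on $B$. We prove the following by induction on $d$, for all data $(B,\mathcal A,\mathcal W,\sigma)$ at once:

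> Every closed $F\subseteq A$ with $\operatorname{Ind}F\le d$ has an open neighbourhood $O$ in $B$ with $E(O)\neq\emptyset$.

The case $F=A$ is the proposition. The case $d=-1$ is trivial. For fixed $d\ge0$ we use a second induction, on an integer $k$ with $F\subseteq O_1\cup\dots\cup O_k$. The case $k=0$ is trivial.

Apply (D2) to the closed set $F\setminus(O_1\cup\dots\cup O_{k-1})$. It has an open neighbourhood $G$ in $F$ with $\overline G\subseteq O_k$ and with boundary of dimension at most $d-1$. Put
$$F_1=F\setminus G,\qquad F_2=\overline G,\qquad F_{12}=F_1\cap F_2 .$$
Then $\operatorname{Ind}F_{12}\le d-1$. The induction on $k$ gives an open $V_1\supseteq F_1$ and a point $e_1\in E(V_1)$.

Put $B'=V_1\cap O_k$, and pull back $w$ along the section underlying $e_1$. This gives a cover $W\times_{\mathcal W}B'\to B'$. The lift $a_k$, with the homotopies $wa_k\simeq\sigma\simeq e_1$, is a section of this cover over $\mathcal A\cap B'$. By the induction on $d$, that section extends to an open neighbourhood $V'\subseteq B'$ of $F_{12}$. In other words, there is a section $b:V'\to W$ extending $a_k$ whose associated point of $E(V')$ is joined by a path to $e_1|_{V'}$.

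Apply Lemma 6.1 over $O_k$. It extends $a_k$ to a section of $W$ on an open $V_2\supseteq F_2$, agreeing with $b$ on an open set $V''$ with $F_{12}\subseteq V''\subseteq V'\cap V_2$. This section defines $e_2\in E(V_2)$ with $e_1|_{V''}\simeq e_2|_{V''}$.

The closed sets $F_1\setminus V''$ and $F_2\setminus V''$ are disjoint. Choose disjoint open neighbourhoods $N_i\subseteq V_i$ of them. The open sets $N_1\cup V''$ and $N_2\cup V''$ cover $F$ and meet exactly in $V''$. So $e_1$ and $e_2$ glue over their union. ∎

### 6.2 Factoring through an atlas

The next proof adapts Gromov's idea of localizing and composing sprays [G].

**Proposition 6.3.** Every map from a tame $\mathcal A\subseteq B$ to an algebraic stack $\mathcal Z$ factors, up to homotopy, through some atlas of $\mathcal Z$.

*Proof.* We may assume $A\ne\emptyset$. Let $u:U\to\mathcal Z$ be an atlas. Then $U\to *$ is a surjective submersion, so $\mathcal Z\to *$ is a cover by Lemma 2.2(c). Apply Proposition 6.2 to $\mathcal Z\times B\to B$. It extends the given map to $f:N\to\mathcal Z$, where $N$ is a neighbourhood of $A$. It suffices to factor $f$.

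By (D1), write $N=O_1\cup\dots\cup O_s$ with $O_j$ open and with $f|_{O_j}$ lifting to $U$. Choose closed subsets $D_j\subseteq O_j$ of $N$ that still cover $N$. Choose a smooth map $\varphi:U\times\mathbb R^m\to U$ such that $\varphi(z,0)=z$ and each $\varphi(z,-)$ is a submersion at $0$. For example, compose the flows of finitely many complete vector fields spanning $TU$.

Put $N_j=N\times(\mathbb R^m)^j$. Starting from $g_0=f$, we construct maps $g_j:N_j\to\mathcal Z$ with $g_j|_{N_{j-1}\times0}\simeq g_{j-1}$.

Apply Proposition 6.2 to the pullback of $u$ along $g_{j-1}$. The lift over $O_j\times0$ extends to a lift $\ell:\Omega\to U$ of $g_{j-1}$, where $\Omega\subseteq N_{j-1}$ is an open neighbourhood of $O_j\times0$. Choose a smooth function $\chi$ on $N_{j-1}$ that is supported in $\Omega$ and equals $1$ on $D_j\times0$. Define
$$g_j(y,v)=\begin{cases}u\,\varphi(\ell(y),\chi(y)v),&y\in\Omega,\\ g_{j-1}(y),&y\notin\operatorname{supp}\chi .\end{cases}$$
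On the overlap of these two open sets, glue by the homotopy $u\ell\simeq g_{j-1}$. That homotopy is defined on all of $\Omega$, so $g_j$ restricts to $g_{j-1}$ at $v=0$.

For $x\in D_j$, the displayed lift of $g_j$ to $U$ is a submersion at $(x,0)$. By Proposition 6.2, it extends near that point to a lift of $g_s$. This lift is also a submersion at $(x,0)$, because its restriction to $N_j$ is.

Hence $N\times0$ has an open neighbourhood $V\subseteq N_s$ with an open cover $\{V_\alpha\}$ on which $g_s$ lifts to submersions $V_\alpha\to U$. Put $U'=U\times\mathbb R^{\dim V-\dim U}$. The map $\coprod V_\alpha\sqcup U'\to U$ is a surjective submersion, so its composite to $\mathcal Z$ is a cover. That composite factors through the cover $\coprod V_\alpha\sqcup U'\to V\sqcup U'$. By Lemma 2.2(c), $V\sqcup U'\to\mathcal Z$ is an atlas, and $f$ factors through it. ∎

### 6.3 Constructing the degeneracies

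**Proposition 6.4.** Manifolds satisfy (R). More precisely, let $Z$ be a levelwise algebraic simplicial stack. Let $R$ be a simplicial manifold defined in degrees below $n$, with a map to $Z$ whose matching maps are covers. Then these data extend to degree $n$, with $m_n$ a cover.

*Proof.* By [L, A.2.9.14–16], an extension to degree $n$ amounts to a factorization
$$L_nR\to R_n\to M_n(R/Z)$$
of the canonical map. Here the latching object $L_nR$ is the colimit of the $R_m$ over the surjections $[n]\to[m]$ with $m<n$. The stack $M_n(R/Z)$ covers $Z_n$, so it is algebraic. For $n=0$, take any atlas. For $n\ge1$, by Proposition 6.3, it suffices to identify $L_nR$ with a tame union.

Put $B_m=R_m$ for $m<n$, and $B_n=(R_{n-1})^{n+1}$. For a test manifold $T$, let $S$ be the $(n-1)$-coskeleton of the truncated simplicial set $R(T)$. Then $S_n\subseteq B_n(T)$, naturally in $T$. So the degeneracies of $S$ define smooth maps $s_0,\dots,s_{n-1}:B_{n-1}\to B_n$. Together with the projections $d_i:B_n\to B_{n-1}$, they satisfy the simplicial identities for $d_is_j$ and $s_is_j$.

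Evaluate the latching diagram on $T$. By the Eilenberg–Zilber lemma, its category of elements has one component for each degenerate $n$-simplex of $S$. Each component has an initial object, the underlying nondegenerate simplex. So the homotopy colimit is the set of degenerate $n$-simplices. After sheafification, $L_nR$ is the union of the images of $s_0,\dots,s_{n-1}$ in $B_n$.

We show that $(B_m;\operatorname{im}s_0,\dots,\operatorname{im}s_j)$ is tame for $j<m\le n$, by induction on $j$. Each $s_i$ has a smooth retraction, so it is a closed embedding. This settles $j=0$, and condition 2 is the inductive hypothesis. For $i<j$ we have
$$d_{j+1}s_j=\mathrm{id},\qquad d_{j+1}s_i=s_id_j,\qquad s_js_i=s_is_{j-1}.$$
These identities give $\operatorname{im}s_i\cap\operatorname{im}s_j=s_j(\operatorname{im}s_i)$. So condition 3 is the inductive hypothesis for $B_{m-1}$.

They also show that the retraction $e=s_jd_{j+1}$ onto $\operatorname{im}s_j$ maps each $\operatorname{im}s_i$ with $i<j$ into itself. Let $g$ be a function on the union, smooth on each piece. By induction, there is a smooth function $h$ on $B_m$ agreeing with $g$ on the pieces with $i<j$. Then $h+(g-h)\circ e$ is smooth and extends $g$. This is Moore's argument for simplicial groups, and it proves condition 1. ∎

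Propositions 4.1 and 6.4 prove case 2 of Theorem B. To prescribe the manifold of objects, apply Proposition 6.4 to a constant $Z$, starting from the given atlas.

**Corollary 6.5.** Let $X$ be a Kan semi-simplicial manifold. There is a Lie ∞-groupoid $Y$ with $|Y|\simeq|X|$ and $Y_0=X_0$.

Suppose also that there are smooth maps $s:X_0\to X_1$ and $t:X_0\to X_2$ with $d_is=\mathrm{id}$ and $d_it=s$ for all $i$. Then one can take $Y_1=X_1$, with the same face maps and with $s_0=s$.

*Proof.* By Proposition 3.1, $X\to|X|$ is a resolution. The first statement follows from Propositions 6.4 and 3.1.

For the second, the map $m_1s:X_0\to X_0\times_{|X|}X_0$ has the form $(\mathrm{id},\mathrm{id},\gamma)$, where $\gamma$ is a loop in $\mathrm{Map}(X_0,|X|)$ at the augmentation. The map $t$ gives $\gamma\gamma\simeq\gamma$, so $\gamma$ is trivial. Thus $m_1s$ is homotopic to the diagonal. This defines $Y\to|X|$ in degrees at most $1$, and Proposition 6.4 extends it. ∎

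**Application.** Let $\mathcal F$ be a singular foliation on $M$ admitting a geometric resolution. Laurent-Gengoux and Louis [LL] construct a finite-dimensional Kan object $K$ with $K_0=M$, whose anchor $Td_0:\ker Td_1|_M\to TM$ has image $\mathcal F$ on sections. Its degeneracies satisfy all simplicial identities except $s_is_j=s_{j+1}s_i$.

Corollary 6.5 applies with $s=s_0$ and $t=s_0s_0$. It gives a genuine Lie ∞-groupoid over $M$ with the same stack, the same arrows and the same anchor. So this Lie ∞-groupoid induces $\mathcal F$. I make no claim that its dimensions in higher degrees are minimal.

## 7. Proof of Theorem C

Let $\mathsf F$ be the category of semi-simplicial sets with finitely many simplices in total. Call an injection *acyclic* if its realization is a homotopy equivalence. Acyclic injections are closed under composition and pushout. Their opposites therefore form a pretopology of single maps on $\mathcal S=\mathsf F^{\mathrm{op}}$. This category is essentially small and has finite limits.

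**The topology is subcanonical.** An injection $K\to L$ is the equalizer of $L\rightrightarrows L\sqcup_KL$.

**Covers are local on the target.** Let $K\to L$ be an acyclic injection and $f:K\to K'$ any map. Suppose $L\to L\sqcup_KK'$ is an acyclic injection. Then $K\to L\sqcup_KK'$ is injective, so $f$ is injective. By two-out-of-three, $f$ is acyclic.

**Morphisms satisfy descent.** The pushout functor $K/\mathsf F\to L/\mathsf F$ is, in each degree, disjoint union with $L_n\setminus K_n$. So it is conservative and preserves equalizers. It has a right adjoint, so it is comonadic by Beck's theorem. By the Bénabou–Roubaud description of descent data as algebras, this says that objects of the slices of $\mathcal S$ satisfy effective descent along covers.

**The stack.** Take the representables as charts. Let $X_n$ be the semi-simplicial $n$-simplex, viewed as an object of $\mathcal S$. The horn maps of $X$ are the opposites of the acyclic injections $\Lambda^n_k\subset\Delta^n$. So $X$ is Kan, and $|X|$ is algebraic by Theorem A.

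**Points of the site.** Let $E$ be the underlying semi-simplicial set of a Kan complex. The functor $K\mapsto\mathrm{Hom}(K,E)$ on $\mathcal S$ preserves finite limits. It sends covers to surjections, because freely adjoining degeneracies turns an acyclic injection into a trivial cofibration of simplicial sets. So it is a point of the site. Its stalk functor from stacks to spaces preserves colimits and sends $|X|$ to $|E|$.

**There is no simplicial presentation.** Suppose $|X|\simeq|Y|$ for a simplicial object $Y$ of $\mathcal S$. Then $Y$ is a cosimplicial object $Q^\bullet$ of $\mathsf F$. Choose $d\ge0$ with $\dim Q^0\le d$. The codegeneracies give maps $Q^n\to Q^0$, and semi-simplicial maps preserve the dimension of simplices. Hence $\dim Q^n\le d$ for every $n$.

Take for $E$ the standard minimal model of $K(\mathbb Z/2,d+1)$. It has exactly one simplex in each degree at most $d$. So $\mathrm{Hom}(Q^n,E)$ is a point for every $n$, and the stalk of $|Y|$ is contractible. But the stalk of $|X|$ is $K(\mathbb Z/2,d+1)$. This is a contradiction. ∎

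**Remark 7.1 (Hollander's proposed definition).** By Proposition 3.1 and (∗), the face maps of an ∞-groupoid are covers. So in the settings of Theorem B, every algebraic stack satisfies Hollander's proposed definition. On the site above, some algebraic stack does not.

Conversely, her condition on face maps cannot replace the Kan condition. Over a field $k$, regard the simplicial circle $\Delta^1/\partial\Delta^1$ as a simplicial finite $k$-scheme. Its face maps are faithfully flat and its realization is $B\mathbb Z$. The fibre product $\operatorname{Spec}k\times_{B\mathbb Z}\operatorname{Spec}k$ is the constant sheaf $\mathbb Z$, which receives no epi from an affine scheme. By Remark 2.3, $B\mathbb Z$ is not algebraic in the flat geometry.
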